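\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bC}{\beta_{\mathrm{C}}}
\newcommand{\bOL}{\beta_{\mathrm{OL}}}
\newcommand{\bU}{\beta_{\mathrm{U}}}

\title{Controlled Sensing for Selecting the Best of Several Normal Means with a Fixed Budget}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The selection of the largest of $K$ unknown normal means from a fixed number of adaptively allocated observations is studied in a known gap setting and an unknown gap setting. In the first, which is Bechhofer's indifference-zone formulation, the best mean exceeds all others by at least $\Delta$ standard deviations. The optimal exponent of the worst-case error probability is shown to be exactly $(K-1)\Delta^2/(2K^2)$ for every $K\ge5$. It is attained by a test that computes a posterior under a greatly inflated noise variance, caps the probability of the leading population, and samples the population whose mean then has the largest variance. The test needs only sub-Gaussian noise. The matching converse holds even when the means are known up to a permutation. For $K=3$ and $K=4$ the exponent is not determined exactly, but is bounded to within 7\% and 5\%, respectively. In the unknown gap setting, the reciprocal of the best normalized exponent is found to within an additive constant of 2, and knowledge of the gap is shown to help for every $K\ge3$.
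\end{abstract}

\section{Introduction}
\label{sec:intro}

Many experiments are run in order to pick the best of several alternatives. Examples include comparing treatments, ranking simulated system designs and choosing among communication channels. The experimenter decides which alternative to measure next, and may use all earlier measurements in doing so. This is a controlled sensing problem in which the hypotheses are composite, since naming the best alternative leaves the actual means unspecified.

We focus on the formulation of Bechhofer \cite{bechhofer}. There are $K$ normal populations of unit variance, and one mean exceeds the others by at least $\Delta$. The total number $n$ of observations is fixed. We ask how fast the worst-case probability of a wrong selection can decay with $n$. Without adaptation the best exponent is $\Delta^2/(4K)$. To our knowledge, the best exponent with adaptation has not been found for any $K\ge3$. We show that for every $K\ge5$ it equals
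\begin{equation}
\frac{K-1}{2K^2}\,\Delta^2 .
\label{eq:main}
\end{equation}
Thus adaptation improves the exponent by a factor of exactly $2(K-1)/K$.

\subsection{Relationship to Prior Work}

We first review work on the selection problem. Single-stage procedures were introduced in \cite{bechhofer}, and a sequential elimination procedure was given by Paulson \cite{paulson}. When the cost is the \emph{expected} number of observations, the asymptotically optimal performance is well understood \cite{jjt,gk}. A fixed budget is harder, because an unlucky run cannot be repaired by sampling for longer.

For a fixed budget, Glynn and Juneja \cite{gj} found the best static allocation when the means are given. Audibert, Bubeck and Munos \cite{abm} proposed successive rejects, and Carpentier and Locatelli \cite{cl} proved lower bounds that are tight up to constant factors in the exponent. Exact exponents are known for two normal populations \cite{kcg}. Qin \cite{qin} asked whether one procedure can be optimal for all mean vectors at once; negative results appear in \cite{degenne,goldberger}. This makes a worst-case criterion natural. Komiyama, Tsuchiya and Honda \cite{kth} expressed minimax exponents as limits of optimization problems over multi-batch allocation rules, but those problems have not been solved explicitly for $K\ge3$.

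The closest explicit results concern elimination. Wang, Tzeng and Proutiere \cite{wtp} sharpened the large deviation analysis of successive rejects. Imbens, Qin and Wager \cite{iqw} showed that batched elimination can dominate equal allocation when $K\ge3$. With a schedule tuned to our criterion, this type of analysis gives a reciprocal exponent of about $(2K+2\log K)/\Delta^2$ (Section \ref{sec:unknown}). For the related task of finding an approximately best population, Hassidim, Kupfer and Singer \cite{hks} obtained the corresponding leading term for large $K$. Our value is $(2K+2+\frac{2}{K-1})/\Delta^2$, and it is exact at each $K\ge5$.

We now turn to the origin of our method. Nitinawarat, Atia and Veeravalli \cite{nav} studied controlled sensing for finitely many simple hypotheses. To bound the error of a causal policy, they steered it by a \emph{mismatched} posterior, computed as if the observations were almost useless, and analyzed a very high moment of the posterior odds \cite[Lemma 1]{nav}. The posterior then moves so slowly that each step can be linearized, and the exponent reduces to a one-step optimization. We carry this idea to composite hypotheses. Two further ingredients make it exact. One is a cap on the weight of the leading hypothesis, at the level $2(K-1)/K^2$. The other is a sharp variance inequality (Lemma \ref{lem:var}).

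Several other ideas are borrowed. Giving the leader a fixed share recalls top-two sampling \cite{russo}, and capped exponential weights are used in online learning \cite{wk}. Our potential is an infimal convolution, in the spirit of extremal aiming in differential games \cite{ks}. The converse treats all hypotheses evenly at first and then concentrates on two of them. This follows Berlekamp's argument for three messages with feedback \cite{berlekamp}. The simple hypotheses used in the converse form a search problem of the kind studied by Casta\~n\'on \cite{castanon}.

\subsection{Paper Outline}

Section \ref{sec:prelim} describes the model. Sections \ref{sec:known} and \ref{sec:unknown} state the results for a known and an unknown gap. Section \ref{sec:example} gives an example, Section \ref{sec:discussion} a discussion, and Section \ref{sec:conclusions} our conclusions. The proofs of the theorems are in the Appendix.

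\section{Preliminaries}
\label{sec:prelim}

Logarithms are natural. We write $x_+=\max(x,0)$, $x_-=\max(-x,0)$ and $H_k=\sum_{j=1}^k1/j$.

There are $K\ge2$ populations with an unknown mean vector $\mu\in\mathbb{R}^K$. At each time $t=1,\dots,n$ a control $U_t\in\{1,\dots,K\}$ is chosen. Given $U_t$ and the past, the observation $Y_t$ is normal with mean $\mu_{U_t}$ and variance one. A known common variance $\sigma^2$ is handled by replacing $\Delta$ with $\Delta/\sigma$ throughout.

A \emph{causal} policy chooses $U_t$ as a possibly randomized function of past controls and observations. An \emph{open-loop} policy ignores the observations. A \emph{test} consists of a policy and a final decision $\delta\in\{1,\dots,K\}$. Probability under $\mu$ is denoted by $\PP_\mu$.

For $\Delta>0$, the hypothesis that population $i$ is the best is
\[
\Theta_i=\{\theta\in\mathbb{R}^K:\ \theta_i\ge\theta_a+\Delta\ \text{ for all }a\ne i\}.
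\]
The \emph{slippage vector} $\mu^{(i)}\in\Theta_i$ has $\Delta$ in coordinate $i$ and zero elsewhere.

Our achievability results do not need normality. They hold whenever each population yields independent draws that satisfy
\begin{equation}
\EE\big[e^{b(Y-\mu_a)}\big]\le e^{b^2/2}\quad\text{for all }b\in\mathbb{R},
\label{eq:subg}
\end{equation}
where $Y$ is a draw from population $a$.

\section{Known Gap Setting}
\label{sec:known}

In this section the test may depend on $\Delta$. Its maximal error probability is
\[
e_n=\max_i\ \sup_{\mu\in\Theta_i}\PP_\mu\{\delta\ne i\}.
\]
The optimal exponent with causal control is
\[
\bC=\limsup_{n\to\infty}\ \sup_{\text{tests}}\ -\frac1n\log e_n ,
\]
and $\bOL$ is defined in the same way with open-loop control. Put
\[
g_K=\frac{K-1}{K^2}.
\]

The contributions of this section are as follows.
\begin{itemize}
\item We prove $\bC\le g_K\Delta^2/2$ for every $K$, using only the slippage vectors.
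\item We give a test that meets this bound for every $K\ge5$, and nearly meets it for $K=3,4$.
\end{itemize}

\subsection{Open-loop Control}

It is classical that $\bOL=\Delta^2/(4K)$. Equal allocation attains this value by a union bound. No fixed allocation does better, because the two least sampled populations share at most $2n/K$ observations. For $K=2$ this value equals $g_2\Delta^2/2$, so Theorem \ref{thm:conv} below recovers the known fact that adaptation is then useless \cite{kcg}.

\subsection{Causal Control}

\subsubsection{A Bound for Every Test}

We begin with the converse.

\begin{theorem}
\label{thm:conv}
For every $K\ge2$, every $n$ and every test,
\[
\max_i\PP_{\mu^{(i)}}\{\delta\ne i\}\ge\frac1{2K}
\exp\Big(-\frac{ng_K\Delta^2}{2}-\Delta\sqrt{2Kn}-\frac{\Delta^2}2\Big).
\]
\end{theorem}

\subsubsection{The Proposed Test}
\label{sec:test}

Let $K\ge3$, and set
\begin{equation}
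g=\begin{cases}5/24,&K=3,\\ 5/28,&K=4,\\ g_K,&K\ge5,\end{cases}
\qquad s=2g.
\label{eq:gs}
\end{equation}
The remaining parameters are
\[
n_0=\lceil n^{3/4}\rceil,\quad B=2\Delta n^{1/8},\quad h=\Delta/n,\quad \epsilon=n^{-3/4}.
\]

\emph{Localization.} Sample each population $n_0$ times, and let $\tilde\mu$ be the vector of sample means. Define the finite sets
\[
\mathcal{G}_i=\{\theta\in\Theta_i\cap h\mathbb{Z}^K:\ |\theta_a-\tilde\mu_a|\le B\text{ for all }a\},
\]
and let $\mathcal{G}$ be their union. If only one $\mathcal{G}_i$ is nonempty, decide $i$. If all are empty, decide $1$. Otherwise continue with the remaining $n'=n-Kn_0$ observations, which we index again from $1$.

\emph{Control.} After $t$ of these observations, put
\[
L_t(\theta)=-\frac12\sum_{r=1}^t(Y_r-\theta_{U_r})^2,\qquad
W_t(i)=\sum_{\theta\in\mathcal{G}_i}e^{\epsilon L_t(\theta)}.
\]
The pmf on $\mathcal{G}$ proportional to $e^{\epsilon L_t}$ is the posterior for a mismatched model with noise variance $1/\epsilon$. The \emph{leader} $\hat i_t$ is an index that maximizes $W_t(i)$.

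If the posterior mass of $\mathcal{G}_{\hat i_t}$ is at most $s$, let $\pi_t$ be the posterior itself. Otherwise, obtain $\pi_t$ by rescaling the posterior on $\mathcal{G}_{\hat i_t}$ to have mass $s$, and on the rest of $\mathcal{G}$ to have mass $1-s$. The next control is
\begin{equation}
U_{t+1}\in\mathop{\mathrm{argmax}}_{a}\ \Var_{\theta\sim\pi_t}(\theta_a).
\label{eq:control}
\end{equation}

\emph{Decision.} Output the final leader, $\delta=\hat i_{n'}$.

\begin{theorem}
\label{thm:ach}
Let $K\ge3$ and assume (\ref{eq:subg}). There is a constant $C=C(K,\Delta)$ such that, for all large $n$, the proposed test satisfies
\begin{equation}
e_n\le\exp\Big(-\frac{ng\Delta^2}{2}+Cn^{3/4}\log n\Big).
\label{eq:ach}
\end{equation}
Consequently, for normal populations,
\[
\bC=\frac{K-1}{2K^2}\,\Delta^2\quad\text{for every }K\ge5,
\]
and the upper limit defining $\bC$ is then a limit. Moreover, $\Delta^2/\bC$ lies in $[9,\,48/5]$ for $K=3$ and in $[32/3,\,56/5]$ for $K=4$.
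\end{theorem}

\begin{remark}
For $K\ge5$, being told that $\mu$ is one of the $K$ slippage vectors does not improve the exponent. Neither does being told that the noise is normal and not just sub-Gaussian.
\end{remark}

\begin{remark}
The grid is exponentially large in $K$, but need not be enumerated. On $\mathcal{G}_i$, once $\theta_i$ is fixed, both the weights and the constraints factor over the other coordinates. Hence $W_t(i)$ and the variances in (\ref{eq:control}) take a number of arithmetic operations polynomial in $K$ and $n$.
\end{remark}

\section{Unknown Gap Setting}
\label{sec:unknown}

The test above uses $\Delta$, whereas elimination procedures do not. We now measure the value of this knowledge.

For $\mu$ with a unique largest coordinate $i(\mu)$, let $\Delta(\mu)$ be the difference between its two largest coordinates. Let $\bU$ be the supremum of the numbers $b$ for which a single sequence of tests satisfies
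\begin{equation}
\liminf_{n\to\infty}-\frac1n\log\PP_\mu\{\delta\ne i(\mu)\}\ge b\,\Delta(\mu)^2
\label{eq:unk}
\end{equation}
for all such $\mu$. Define $\overline\kappa_K=2K+2+2H_{K-1}$, and
\[
\underline\kappa_2=8,\qquad
\underline\kappa_{k+1}=\frac{\underline\kappa_k^2}{\underline\kappa_k-2}.
\]

\begin{theorem}
\label{thm:unk}
For every $K\ge2$,
\[
\underline\kappa_K\le\frac1{\bU}\le\overline\kappa_K .
\]
Furthermore, $\underline\kappa_K\ge2K+4$ and $\overline\kappa_K-\underline\kappa_K\le2$.
\end{theorem}

\begin{remark}
By Theorem \ref{thm:ach}, $\Delta^2/\bC<2K+4$ for every $K\ge3$. So no sequence of tests attains $\bC$ at all gaps simultaneously. Ignorance of the gap adds $2\log K+O(1)$ to the normalized reciprocal exponent.
\end{remark}

\section{Example}
\label{sec:example}

An exponent $\Delta^2/\kappa$ means that about $\kappa\Delta^{-2}\log(1/\alpha)$ observations are needed to reach a small error probability $\alpha$. Table \ref{tab} lists $\kappa$ for several values of $K$.

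\begin{table}[h]
\centering
\caption{The constant $\kappa$, or an interval containing it}
\label{tab}
\begin{tabular}{c|c|c|c}
$K$ & Open-loop & Causal, unknown gap & Causal, known gap\\ \hline
2 & 8 & 8 & 8\\
3 & 12 & $[10.66,\,11]$ & $[9,\,9.6]$\\
4 & 16 & $[13.12,\,13.67]$ & $[10.66,\,11.2]$\\
5 & 20 & $[15.48,\,16.17]$ & $25/2$\\
10 & 40 & $[26.63,\,27.66]$ & $200/9$
\end{tabular}
\end{table}

The proof of Theorem \ref{thm:ach} shows that each observation earns half of the largest variance in (\ref{eq:control}). The following family explains why the level of the cap matters. Take $\Delta=1$. With probability $w$, let $\theta$ be $\mu^{(1)}$ with every coordinate lowered by $\eta$. With probability $p=(1-w)/(K-1)$ each, let $\theta=\mu^{(j)}$ for $j=2,\dots,K$. Then
\begin{align*}
\Var(\theta_1)&=w(1-w)(1-\eta)^2,\\
\Var(\theta_j)&=p(1-p)+2wp\eta+w(1-w)\eta^2 .
\end{align*}

At $w=1/K$ and $\eta=0$, every variance equals $g_K$. Now take $K=5$, $w=1/2$ and $\eta=1/4$. The variances are $9/64$ and $10/64$, both below $g_5=4/25$. So the natural cap $1/2$ would admit weights under which no population is informative enough. This effect is due to the unknown common level of the means.

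For $K=3$ take $(w,\eta)=(2/5,1/24)$, and for $K=4$ take $(w,\eta)=(3/10,1/18)$. All variances are then about $0.2204<g_3$ and $0.1873<g_4$, respectively, although every weight is below $2g_K$. Hence Lemma \ref{lem:var} in the Appendix would be false for $K=3,4$ with $g_K$ in place of $g$.

\section{Discussion}
\label{sec:discussion}

The cap serves two purposes. Since the leader never holds all the weight, the potential used in the proof controls the runner-up, and this is what determines the error. Since the cap is low, the weights always fall into one of two favorable cases. Either two hypotheses are heavy, and a pairwise comparison supplies the required variance, or all hypotheses are light, and the uniform weights are the worst case.

The exact value of $\bC$ for $K=3,4$ remains open. The example shows that our inequality does not extend to these cases, but it does not show that (\ref{eq:main}) fails there. The exact value of $\bU$ for $K\ge3$ and the case of unequal variances are also open.

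\section{Conclusions}
\label{sec:conclusions}

We determined the minimax error exponent of adaptive fixed-budget selection in the indifference zone, for every number $K\ge5$ of normal populations. A softened and capped posterior, combined with maximum-variance sampling, attains it, and the slippage configuration is least favorable. When the gap is unknown, we located the reciprocal exponent within an interval of length 2, which a form of successive rejects reaches.

\appendix

\subsection{Proofs of Results in Section \ref{sec:known}}

\subsubsection{Proof of Theorem \ref{thm:conv}}

Fix a test. We run it under an auxiliary law $\QQ$, in which $Y_t$ is normal with variance one and a mean $\nu_t\in[0,\Delta]$ that is a function of $U_1,\dots,U_t$. Let $m=\lceil n/K\rceil$.

In the first phase, $\nu_t=\Delta/K$. This phase ends as soon as $K-1$ populations have been sampled at least $m$ times. If that happens, let $j$ be the last of them to reach $m$ samples, and let $i$ be the remaining population. From then on, put
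\[
\nu_t=\begin{cases}\Delta/K,&U_t=i,\\ (K-1)\Delta/K,&U_t=j,\\ 0,&\text{otherwise.}\end{cases}
\]
For each hypothesis $a$, define
\[
c_a=\frac{K^2}{\Delta^2}\sum_{t=1}^n\big(\nu_t-\mu^{(a)}_{U_t}\big)^2 .
\]
We claim that, on every path, at least two indices $a$ satisfy
\begin{equation}
c_a\le n+K(K-2)m .
\label{eq:cost}
\end{equation}

A step of the first phase adds $(K-1)^2$ to $c_a$ if $a$ is sampled, and $1$ otherwise. So if this phase has $t$ steps, of which $n_a$ sample $a$, it contributes $t+K(K-2)n_a$. If the phase never ends, two populations have $n_a<m$, and the claim holds.

Otherwise let $\tau=n-t$. Each later step adds at most $1$ to $c_j$ and at most $(K-1)^2$ to $c_i$. Since $n_j=m$, the index $j$ satisfies (\ref{eq:cost}). Also, $t\ge n_i+(K-1)m$ gives $n_i+\tau\le n-(K-1)m\le m$. Therefore
\[
c_i\le n+K(K-2)(n_i+\tau)\le n+K(K-2)m,
\]
which proves the claim.

The decision differs from one of these two indices. So for some fixed $a$, the event that $\delta\ne a$ and (\ref{eq:cost}) holds has $\QQ$-probability at least $1/K$. Next,
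\begin{align*}
\log\frac{d\QQ}{d\PP_{\mu^{(a)}}}&=\frac{\Delta^2c_a}{2K^2}+Z,\\
Z&=\sum_{t=1}^n\big(\nu_t-\mu^{(a)}_{U_t}\big)(Y_t-\nu_t).
\end{align*}
Under $\QQ$, $Z$ is a sum of martingale differences with $\EE Z^2\le n\Delta^2$. By Chebyshev's inequality, $\QQ\{Z>\Delta\sqrt{2Kn}\}\le1/(2K)$.

The right side of (\ref{eq:cost}) is at most $(K-1)n+K^2$. Hence, with $\QQ$-probability at least $1/(2K)$, we have both $\delta\ne a$ and
\[
\log\frac{d\QQ}{d\PP_{\mu^{(a)}}}\le\frac{ng_K\Delta^2}{2}+\frac{\Delta^2}2+\Delta\sqrt{2Kn}.
\]
A change of measure on this event proves the theorem. \hfill$\blacksquare$

\medskip
\subsubsection{Proof of Theorem \ref{thm:ach}}

The statements about $\bC$ follow from (\ref{eq:ach}) and Theorem \ref{thm:conv}. To prove (\ref{eq:ach}) we use the next lemma, which is proved afterwards.

\begin{lemma}
\label{lem:var}
Let $K\ge3$, and let $g$ and $s$ be as in (\ref{eq:gs}). Let $\theta$ be a random vector taking finitely many values in $\bigcup_i\Theta_i$, and put $\lambda_i=\PP\{\theta\in\Theta_i\}$. Suppose that either all $\lambda_i\le s$, or $\lambda_i\ge s$ for at least two indices. Then
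\[
\max_a\Var(\theta_a)\ge g\Delta^2 .
\]
\end{lemma}

The lemma applies to $\pi_t$. If no rescaling took place, every $\mathcal{G}_i$ has mass at most $s$. Otherwise the leader has mass exactly $s$, and either all other masses are at most $s$ or one of them exceeds $s$. Thus
\begin{equation}
\Var_{\pi_t}(\theta_{U_{t+1}})\ge g\Delta^2 .
\label{eq:varbound}
\end{equation}

\emph{Localization.} Let $\mu\in\Theta_{i^*}$, and let $\mathcal{E}$ be the event that $|\tilde\mu_a-\mu_a|\le B/2$ for all $a$. By (\ref{eq:subg}),
\begin{equation}
\PP_\mu(\mathcal{E}^c)\le2Ke^{-n_0B^2/8}\le2Ke^{-n\Delta^2/2}.
\label{eq:loc}
\end{equation}
Let $\theta^*$ be $\mu$ with each coordinate rounded down to a multiple of $h$. Since $\Delta$ is a multiple of $h$, we have $\theta^*\in\Theta_{i^*}$. Since $h\le B/2$, we have $\theta^*\in\mathcal{G}_{i^*}$ on $\mathcal{E}$.

Condition on a localization outcome in $\mathcal{E}$. If the test stops at once, it is correct. So assume that at least two of the $\mathcal{G}_i$ are nonempty.

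\emph{The potential.} Define
\[
\Phi_t=\frac1\epsilon\min_{i,\ \rho\ge0}\Big\{s\rho+\log\Big(e^{-\rho}W_t(i)+\sum_{j\ne i}W_t(j)\Big)\Big\}.
\]
For each $\rho$, the leader is a minimizing $i$. For this $i$, let $\pi^\rho$ be the pmf obtained by multiplying the weights $e^{\epsilon L_t}$ on $\mathcal{G}_i$ by $e^{-\rho}$ and normalizing. The expression in braces is convex in $\rho$, with derivative $s-\pi^\rho(\mathcal{G}_i)$. So the minimum is attained, and the minimizer has $\pi^\rho=\pi_t$. Using the same pair $(i,\rho)$ at time $t+1$ gives
\begin{equation}
\Phi_{t+1}-\Phi_t\le\frac1\epsilon\log\sum_\theta\pi_t(\theta)\,e^{\epsilon(L_{t+1}(\theta)-L_t(\theta))}.
\label{eq:step}
\end{equation}

Put $M_t=\Phi_t-L_t(\theta^*)$. Taking $\rho=0$ at time zero gives
\begin{equation}
M_0\le\frac1\epsilon\log|\mathcal{G}|\le\frac K\epsilon\log(2B/h+1)=O(n^{3/4}\log n).
\label{eq:init}
\end{equation}
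If $\delta\ne i^*$, then $W_{n'}(\delta)\ge W_{n'}(i^*)$. In that case, for every $i$,
\[
\sum_{j\ne i}W_{n'}(j)\ge W_{n'}(i^*)\ge e^{\epsilon L_{n'}(\theta^*)}.
\]
Hence an error implies $M_{n'}\ge0$.

\emph{One step.} Fix the history up to time $t$, and write
\[
a=U_{t+1},\quad D=2B,\quad \zeta=Y_{t+1}-\mu_a,\quad \xi=Y_{t+1}-\theta^*_a .
\]
Then $0\le\xi-\zeta<h$. Under $\pi_t$, the variable $x=\theta_a-\theta_a^*$ lies in an interval of length $D$ that contains zero. Let $\bar x$ and $V$ be its mean and variance. By (\ref{eq:step}),
\[
M_{t+1}-M_t\le\frac1\epsilon\log\EE_{\pi_t}\big[e^{\epsilon(x\xi-x^2/2)}\big].
\]
For fixed $\xi$, the variable $x\xi-x^2/2$ ranges over an interval of length at most $D|\xi|+D^2/2\le D|\zeta|+D^2$. Hoeffding's lemma therefore gives
\begin{equation}
M_{t+1}-M_t\le\bar x\zeta+Dh-\frac{\bar x^2+V}{2}+\frac\epsilon4\big(D^2\zeta^2+D^4\big).
\label{eq:hoeff}
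\end{equation}

Put $\alpha=\epsilon D^2/2$, which is at most $1/2$ for large $n$. With $G$ an independent standard normal variable, (\ref{eq:subg}) yields
\begin{align*}
\EE\,e^{\bar x\zeta+\alpha\zeta^2/2}
&=\EE\,e^{(\bar x+\sqrt\alpha G)\zeta}\le\EE\,e^{(\bar x+\sqrt\alpha G)^2/2}\\
&=\frac{e^{\bar x^2/(2(1-\alpha))}}{\sqrt{1-\alpha}}
\le e^{\bar x^2/2+\alpha D^2+\alpha}.
\end{align*}
Combine this with (\ref{eq:hoeff}) and (\ref{eq:varbound}). The terms $\bar x^2/2$ cancel, and we obtain
\[
\log\EE\big[e^{M_{t+1}-M_t}\,\big|\,\text{history}\big]
\le-\frac{g\Delta^2}2+Dh+\epsilon(D^2+D^4).
\]
The last two terms are $O(n^{-1/4})$.

Iterating this bound, and using (\ref{eq:init}) and $n'=n-O(n^{3/4})$, we see that the conditional error probability is at most
\[
\EE\,e^{M_{n'}}\le\exp\Big(-\frac{ng\Delta^2}2+O(n^{3/4}\log n)\Big).
\]
All constants depend only on $K$ and $\Delta$. Adding (\ref{eq:loc}) proves (\ref{eq:ach}). \hfill$\blacksquare$

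\medskip
\subsubsection{Proof of Lemma \ref{lem:var}}

By scaling, take $\Delta=1$. Let $I$ be the index with $\theta\in\Theta_I$, and let $V_a=\Var(\theta_a)$. A sum over $i\ne a$ runs over ordered pairs unless one index is fixed.

\emph{Step 1: two heavy hypotheses.} Suppose that $\lambda_i,\lambda_j\ge s$ with $i\ne j$. Let $m^i=\EE[\theta\,|\,I=i]$, and define $m^j$ likewise. Then
\[
(m^i_i-m^j_i)+(m^j_j-m^i_j)=(m^i_i-m^i_j)+(m^j_j-m^j_i)\ge2 .
\]
So $|m^i_a-m^j_a|\ge1$ for $a=i$ or $a=j$. For this $a$,
\begin{align*}
V_a&\ge\min_{c}\big[\lambda_i(m^i_a-c)^2+\lambda_j(m^j_a-c)^2\big]\\
&\ge\frac{\lambda_i\lambda_j}{\lambda_i+\lambda_j}\ge\frac s2=g .
\end{align*}
From now on, assume that all $\lambda_i\le s$.

\emph{Step 2: a family of lower bounds.} For a symmetric array $k=(k_{ia})_{i\ne a}$, define
\begin{align*}
r_a(k)&=\sum_{i:\,i\ne a}\lambda_ik_{ia},\\
Q(k)&=\sum_{i\ne a}\lambda_i\lambda_ak_{ia}^2+\sum_ar_a(k)^2,\\
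J(k)&=2\sum_{i\ne a}\lambda_i\lambda_ak_{ia}-Q(k).
\end{align*}
We claim that
\begin{equation}
\max_aV_a\ge J(k)\quad\text{whenever all }k_{ia}\ge0 .
\label{eq:dual}
\end{equation}
Let $f_a$ equal $r_a(k)$ on $\{I=a\}$, and $-\lambda_ak_{ia}$ on $\{I=i\}$ for $i\ne a$. Then $\EE f_a=0$. By the symmetry and nonnegativity of $k$,
\begin{align*}
\sum_a\Cov(\theta_a,f_a)
&=\sum_{i\ne a}\lambda_ak_{ia}\,\EE\big[(\theta_i-\theta_a)\mathbf{1}\{I=i\}\big]\\
&\ge\sum_{i\ne a}\lambda_i\lambda_ak_{ia}.
\end{align*}
If $\lambda_a>0$, then $2\Cov(\theta_a,f_a)\le\lambda_aV_a+\EE f_a^2/\lambda_a$, that is,
\[
2\Cov(\theta_a,f_a)\le\lambda_aV_a+r_a(k)^2+\lambda_a\sum_{i:\,i\ne a}\lambda_ik_{ia}^2 .
\]
This also holds if $\lambda_a=0$, since then $f_a=0$ almost surely. Summing over $a$ gives $\sum_a\lambda_aV_a\ge J(k)$, and (\ref{eq:dual}) follows.

It remains to find a nonnegative $k$ with $J(k)\ge g$. We use the notation
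\[
P_l=\sum_a\lambda_a^l,\qquad z_a=K\lambda_a-1,\qquad v=\frac1K\sum_az_a^2 .
\]
Thus $\sum_az_a=0$, $-1\le z_a\le Ks-1$, and $P_2=(1+v)/K$.

\emph{Step 3: uneven weights ($K\ge4$, $v\ge5/16$).} Take $k_{ia}=\lambda_i\lambda_a/P_2$. Then
\[
\sum_{i\ne a}\lambda_i\lambda_ak_{ia}=\frac{P_2^2-P_4}{P_2},\qquad
Q(k)=\frac{P_3^2+P_2^3-2P_2P_4}{P_2^2}.
\]
Since $P_3^2\le P_2P_4$ and $P_4\le s^2P_2$,
\[
J(k)\ge P_2-\frac{P_4}{P_2}\ge\frac{1+v}K-s^2 .
\]
For $K=4$, this is at least $21/64-25/196>5/28$. For $K\ge5$, it gives
\[
K^2\big(J(k)-g_K\big)\ge1+\frac{5K}{16}-4\Big(1-\frac1K\Big)^2 .
\]
The right side equals $1/400$ at $K=5$. It increases for $K\ge5$, because there $8(K-1)/K^3\le32/125<5/16$. So $J(k)\ge g$.

\emph{Step 4: the unconstrained maximizer of $J$.} Let
\[
k^0_{ia}=\lambda_i+\lambda_a-P_2 ,
\]
so that $r_a(k^0)=\lambda_a(1-2\lambda_a+P_2)$. For any symmetric array $d$, the bilinear form associated with $Q$ satisfies
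\[
Q(k^0,d)=\sum_{i\ne a}\lambda_i\lambda_ad_{ia}(1+\lambda_i-\lambda_a)=\sum_{i\ne a}\lambda_i\lambda_ad_{ia}.
\]
It follows that
\begin{equation}
J(k^0+d)=J(k^0)-Q(d),
\label{eq:quad}
\end{equation}
and that $J(k^0)=\sum_a\lambda_ar_a(k^0)=P_2-2P_3+P_2^2$. Substituting $\lambda_a=(1+z_a)/K$, we get
\begin{equation}
K^3\big(J(k^0)-g_K\big)=\sum_az_a^2(K-4-2z_a)+Kv^2 .
\label{eq:gain}
\end{equation}

This settles $K=3$. In that case $\lambda_i+\lambda_a\ge1-s>s\ge P_2$, so $k^0$ is nonnegative. Also $z_a\le1/4$, and $z^2(1+2z)\le3/32$ on $[-1,1/4]$. Hence $J(k^0)\ge2/9-1/96>5/24$.

\emph{Step 5: nearly even weights ($K\ge4$, $v<5/16$).} Take $k=(k^0)_+=k^0+d$, where
\[
d_{ia}=\frac{(2u_{ia}-1+v)_+}{K},\qquad u_{ia}=-\frac{z_i+z_a}2\le1 .
\]
By the Cauchy--Schwarz inequality, $r_a(d)^2\le(1-\lambda_a)\sum_{i:\,i\ne a}\lambda_id_{ia}^2$. Therefore
\[
Q(d)\le\sum_{i\ne a}\lambda_id_{ia}^2=\sum_{i\ne a}\frac{\lambda_i+\lambda_a}2\,d_{ia}^2,
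\]
which reads
\[
K^3Q(d)\le\sum_{i\ne a}(1-u_{ia})(2u_{ia}-1+v)_+^2 .
\]

Let $u\le1$ with $2u-1+v>0$. The three nonnegative numbers $2(1-v)(1-u)$, $2u-1+v$ and $2u-1+v$ sum to $2u(1+v)$. The inequality of arithmetic and geometric means gives
\[
(1-u)(2u-1+v)^2\le\frac{4(1+v)^3}{27(1-v)}\,u^3\le\frac{u^3}2 .
\]
The last step holds because the coefficient increases in $v$ and equals $343/704$ at $v=5/16$. By convexity of $u\mapsto u_+^3$,
\[
K^3Q(d)\le\frac12\sum_{i\ne a}(u_{ia})_+^3\le\frac{K-1}2\sum_a(z_a)_-^3 .
\]
Together with (\ref{eq:quad}) and (\ref{eq:gain}), this yields
\begin{equation}
K^3\big(J(k)-g_K\big)\ge\sum_a\psi(z_a),
\label{eq:psi}
\end{equation}
where $\psi(z)=z^2(K-4-2z)-\frac{K-1}2z_-^3$. We distinguish three cases.

\begin{itemize}
\item Let $K\ge6$. For $z\in[-1,0]$,
\begin{equation}
\psi(z)=z^2\Big(K-4-\frac{K-5}2|z|\Big)\ge z^2 .
\label{eq:neg}
\end{equation}
For $z\in[0,1]$, $\psi(z)\ge0$. As every $z_a\le Ks-1<1$, the sum in (\ref{eq:psi}) is nonnegative.

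\item Let $K=5$. Then (\ref{eq:neg}) still holds. For $0\le z\le Ks-1=3/5$, we have $\psi(z)\ge-z^2/5$. At most four of the $z_a$ are negative and $\sum_az_a=0$, so
\[
\sum_a(z_a)_-^2\ge\frac14\Big(\sum_a(z_a)_+\Big)^2\ge\frac14\sum_a(z_a)_+^2 .
\]
The sum in (\ref{eq:psi}) is again nonnegative.

\item Let $K=4$. Then $\psi(z)\ge0$ for $z\le0$, and $\psi(z)=-2z^3$ for $z>0$. At most three of the $z_a$ are positive, and each is at most $3/7$. Hence
\[
J(k)\ge\frac3{16}-\frac{6}{64}\Big(\frac37\Big)^3>\frac5{28}.
\]
\end{itemize}
In every case $J(k)\ge g$, and (\ref{eq:dual}) completes the proof. \hfill$\blacksquare$

\subsection{Proofs of Results in Section \ref{sec:unknown}}

\subsubsection{The Achievability Proof of Theorem \ref{thm:unk}}

We use successive rejects \cite{abm}, with the schedule
\[
n_k=\Big\lfloor\frac{2k}{k-1}\cdot\frac n{\overline\kappa_K}\Big\rfloor,\qquad k=K,\dots,2 .
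\]
When $k$ populations remain, sample each until it has $n_k$ observations, and discard one with the lowest sample mean. The total number of observations is $n_2+\sum_{k=2}^Kn_k\le n$.

Suppose that the best population is discarded when $k$ remain. Then the mean of its first $n_k$ observations is at most the average of the corresponding means of some $k-1$ other populations. Averaging bounds of this kind are also used in \cite{wtp,iqw}. For a fixed set of $k-1$ populations, (\ref{eq:subg}) bounds the probability of this event by
\[
\exp\Big(-\frac{(k-1)n_k\Delta(\mu)^2}{2k}\Big).
\]
A union bound over $k$ and over the sets gives (\ref{eq:unk}) with $b=1/\overline\kappa_K$.

\medskip
\subsubsection{The Converse Proof of Theorem \ref{thm:unk}}

Suppose that (\ref{eq:unk}) holds with some $b>0$. As in \cite{cl,degenne}, we test the procedure against alternatives at widely separated scales. For $R>1$, let $\nu_1=0$ and $\nu_a=-R^{2a}$ for $a\ge2$. Then $\PP_\nu\{\delta=1\}\to1$. Let $w^R$ be a limit point, as $n\to\infty$, of the vector of expected sampling proportions under $\nu$.

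Let $\mu$ have a unique best population $i(\mu)\ne1$, and let $N_a$ be the number of observations of population $a$. The chain rule and data processing for divergence give, as in \cite{kcg},
\begin{multline*}
\frac12\sum_a\EE_\nu[N_a](\nu_a-\mu_a)^2\\
\ge\PP_\nu\{\delta=1\}\log\frac1{\PP_\mu\{\delta=1\}}-\log2 .
\end{multline*}
Dividing by $n$ and using (\ref{eq:unk}), we get
\begin{equation}
2b\,\Delta(\mu)^2\le\sum_aw^R_a(\nu_a-\mu_a)^2 .
\label{eq:kl}
\end{equation}

Fix $k\ge2$ and $x\in[0,1]$, and put $\Lambda=R^{2k+1}$. Choose $\mu_a=-x\Lambda$ for $a<k$, $\mu_k=(1-x)\Lambda$, and $\mu_a=\nu_a$ for $a>k$. Then $i(\mu)=k$ and $\Delta(\mu)=\Lambda$, while $|\nu_a|\le\Lambda/R$ for $a\le k$. Divide (\ref{eq:kl}) by $\Lambda^2$, and let $R\to\infty$ along a sequence on which $w^R$ converges to some $w$. With $T_k=(w_1+\dots+w_k)/b$, this gives
\[
2\le T_{k-1}x^2+(T_k-T_{k-1})(1-x)^2 .
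\]
Taking $x=1$ shows that $T_{k-1}>0$. Minimizing over $x$ gives $T_{k-1}(T_k-T_{k-1})\ge2T_k$. Hence $T_{k-1}>2$ and
\[
T_k\ge\frac{T_{k-1}^2}{T_{k-1}-2}.
\]
On $(2,\infty)$, the map $T\mapsto T^2/(T-2)$ is at least $8$, and it increases for $T\ge4$. By induction, $T_k\ge\underline\kappa_k$ for all $k\ge2$. In particular, $1/b=T_K\ge\underline\kappa_K$.

It remains to compare the two sequences. Both equal $8$ at $k=2$, and
\[
\underline\kappa_{k+1}-\underline\kappa_k=2+\frac4{\underline\kappa_k-2},\qquad
\overline\kappa_{k+1}-\overline\kappa_k=2+\frac2k .
\]
By induction, $2k+4\le\underline\kappa_k\le\overline\kappa_k$. Therefore $\underline\kappa_k-2\le2(k+H_{k-1})$, and
\begin{align*}
\overline\kappa_K-\underline\kappa_K
&\le\sum_{k\ge2}\Big(\frac2k-\frac2{k+H_{k-1}}\Big)\\
&\le\sum_{k\ge2}\frac{2H_{k-1}}{k(k+1)}=\sum_{j\ge1}\frac2{j(j+1)}=2 .
\end{align*}
\hfill$\blacksquare$

\end{document}
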